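\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Critical Sets on Convex Domains: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a non-constant harmonic function in a convex domain $\Omega\subset\RR^n$ which vanishes on a relatively open part of $\partial\Omega$. McCurdy proved that near this part, and with the corners of $\partial\Omega$ removed, the generalized critical set of $u$ has upper Minkowski dimension at most $n-2$. We give a short, self-contained proof which uses no quantitative stratification. A convex boundary is almost flat in all but $O(\ell^{2-n})$ dyadic cubes of side $\ell$, and in the almost flat cubes Schwarz reflection suffices.
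\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The critical set of a non-constant harmonic function has codimension at least two in the interior of its domain. Reflection gives the same conclusion up to a flat piece of boundary on which the function vanishes. This paper concerns convex boundaries, for which the corresponding statement is a theorem of McCurdy \cite{McC}. We show that the convex case reduces directly to the flat one, because the places and scales at which a convex boundary fails to look flat are themselves of codimension two.

\subsection{Background on Critical Sets at the Boundary}
Much of the work in this area starts from a question of Lin \cite{Lin}.

\begin{question}
Suppose that $u\not\equiv0$ is harmonic in a Lipschitz domain and vanishes continuously on a relatively open subset $V$ of the boundary. Must $\nabla u$ be non-zero at almost every point of $V$?
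\end{question}

The answer is yes for $C^{1,1}$ domains \cite{Lin}, for convex domains \cite{AEK}, for $C^{1,\alpha}$ and Dini domains \cite{AE}, and for domains with small Lipschitz constant \cite{Tol}. In the last setting, Gallegos \cite{Gal} showed that the boundary points at which $u$ changes sign form a set of local Minkowski dimension strictly below $n-1$.

Interior volume estimates for the critical set are due to Cheeger, Naber and Valtorta \cite{CNV} and, with the sharp exponent, to Naber and Valtorta \cite{NV}. Up to the boundary, Kenig and Zhao bounded the $(n-2)$-dimensional measure of the singular set in Dini domains \cite{KZ1} and of the critical set in $C^{1,\alpha}$ domains \cite{KZ3}. Jiang and Wang \cite{JW} recently extended the second result to Dini domains. These results do not cover general convex domains, and the only proof of the following theorem that we know of is the original one.

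We write $\sing(\partial\Omega)$ for the set of points with more than one supporting hyperplane, and $\mathcal C(u)$ for the generalized critical set. Inside $\Omega$ this is $\{\nabla u=0\}$; on the boundary it is defined by blow-up (Definition \ref{d:critical}).

\begin{thm}[{\cite[Theorem 1.1]{McC}}]\label{t:main}
Let $\Omega\subset\RR^n$, $n\ge2$, be a convex domain. Suppose that $u\in C^0(\overline\Omega)$ is non-constant, harmonic in $\Omega$, and zero on a relatively open set $V\subset\partial\Omega$. For every compact $K\subset V$ there is an $r>0$ such that
\[
\dim_{\mathcal H}\big(B_r(K)\cap\mathcal C(u)\setminus\sing(\partial\Omega)\big)
\le\overline{\dim}_{\mathcal M}\big(B_r(K)\cap\mathcal C(u)\setminus\sing(\partial\Omega)\big)\le n-2
\]
and
\[
\overline{\dim}_{\mathcal M}\Big(B_r(K)\cap\overline{\{x\in\Omega:\nabla u(x)=0\}}\Big)\le n-2 .
\]
\end{thm}

The proof in \cite{McC} carries the quantitative stratification of \cite{CNV} to the boundary. It bounds the variation of a frequency function which is not monotone, proves strong $W^{1,2}$ compactness, quantitative rigidity and cone-splitting, sorts points by their good and bad scales, and finally places the critical set in a single quantitative stratum.

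None of these steps is needed here. We sort dyadic cubes by the curvature of $\partial\Omega$ alone. Fix $s>n-2$. The curvature is a locally finite measure, so the sum of $(\text{side})^s$ over the curved cubes of all sizes converges. In any other cube, $u$ is close to a function which extends harmonically by reflection, and the critical set can be covered by smaller cubes without increasing the sum of $(\text{side})^s$. Iteration gives the theorem. The frequency function serves only to prove a doubling inequality. The proof quotes only textbook facts about harmonic and convex functions, and does not use the interior estimates of \cite{CNV,NV}.

Several ingredients are borrowed, although we prove them in full. Doubling in convex domains is due to Adolfsson, Escauriaza and Kenig \cite{AEK} and rests on Almgren's frequency \cite{Alm}; versions for $u-u(x)$ appear in \cite{McC,KZ3}. The iteration in Lemma \ref{l:positive} is that of De Silva and Savin \cite{DS}, and the monotonicity of positive solutions which we deduce from it goes back to Caffarelli \cite{Caf}. The set of sign changes comes from \cite{Gal}. Comparison with a half-space solution in almost flat cubes was used for nodal sets in \cite{LMNN} and, for convex and quasiconvex domains, in \cite{ZZ}. Passing from Hausdorff bounds on all limits to a Minkowski bound is also a known device; see, for example, \cite{Sko}. Our contribution is the observation that counting curved cubes lets these tools replace the stratification.

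\section{Definitions and Statements}\label{S:defs}

Balls are open, $B_r=B_r(0)$, and $B_r(A)$ is the open $r$-neighborhood of a set $A$. We write $x=(x',x_n)$, and $B'_r(x')$ for balls in $\RR^{n-1}$. The function $u$ is extended by zero outside $\overline\Omega$.

\begin{definition}[The generalized critical set]\label{d:critical}
A point $Q\in V$ is \emph{regular} if, as $r\to0$, the rescalings
\[
T_{Q,r}u(y)=\frac{u(Q+ry)}{\|u(Q+r\,\cdot)\|_{L^2(\partial B_1)}}
\]
converge uniformly on $B_1$ to $c\,(y\cdot\nu)^+$ for some unit vector $\nu$ and some $c\ne0$. The set $\mathcal C(u)$ consists of the zeros of $\nabla u$ in $\Omega$ and the points of $V$ which are not regular.
\end{definition}

\begin{rmk}
The generalized critical set of \cite{McC} is written $\{|\nabla u|=0\}$ in Theorem 1.1 of that paper and is defined, as $\mathcal C^{n-2}(u)$, in its Section 2. At its points the rescalings stay a fixed $L^2$ distance, at all scales, from the linear and half-space linear profiles. It is therefore contained in $\mathcal C(u)$, and Theorem \ref{t:main} is the full result of \cite{McC} on the critical set. One could instead read $|\nabla u|=0$ pointwise on $\partial\Omega$. Appendix \ref{S:appendix} shows that the first Minkowski bound is then false, while the Hausdorff bound remains true.
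\end{rmk}

\begin{definition}[Solutions and the set $Z$]
Let $\Omega$ be open and convex, possibly all of $\RR^n$, and let $B$ be a ball. We write $u\in\mathcal S(\Omega,B)$ if $u$ is continuous on $\overline B$, harmonic in $\Omega\cap B$, and zero on $B\setminus\Omega$. Note that $u^2$ is then subharmonic in $B$. We set
\begin{align*}
Z(u)={}&\{x\in\Omega\cap B:\nabla u(x)=0\}\\
&\cup\{Q\in\partial\Omega\cap B: u\text{ takes both signs in every neighborhood of }Q\}.
\end{align*}
\end{definition}

\begin{definition}[Normalized domains and functions]
Let $\mathcal D(L)$ be the class of domains $\Omega=\{x_n>\varphi(x')\}$ with $\varphi:\RR^{n-1}\to\RR$ convex and $L$-Lipschitz. The \emph{height function} of such a domain is $h(x)=x_n-\varphi(x')$. We write $u\in\mathcal A(n,L,\Lambda)$ if $u\in\mathcal S(\Omega,B_5)$ for some $\Omega\in\mathcal D(L)$ with $0\in\partial\Omega$, and
\[
0<\sup_{B_5}|u|\le\Lambda\sup_{B_1}|u|.
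\]
\end{definition}

Theorem \ref{t:main} follows from the next two statements. The first takes the place of the estimates on quantitative strata in \cite{McC}, which we neither use nor reprove.

\begin{thm}[Volume Estimate]\label{t:volume}
If $u\in\mathcal A(n,L,\Lambda)$, $s>n-2$ and $0<\rho<1$, then
\[
\Vol\big(B_\rho(Z(u)\cap B_1)\big)\le C(n,L,\Lambda,s)\,\rho^{n-s}.
\]
In particular, $\overline{\dim}_{\mathcal M}(Z(u)\cap B_1)\le n-2$.
\end{thm}

\begin{lem}[Containment]\label{l:contain}
If $u\in\mathcal A(n,L,\Lambda)$, then $B_1\cap\mathcal C(u)\setminus\sing(\partial\Omega)\subset Z(u)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Theorem \ref{t:volume} and Lemma \ref{l:contain}]
Let $Q\in K$. After a rigid motion and a dilation, we may assume that $Q=0$, that $\Omega$ agrees in $B_6$ with a domain in some $\mathcal D(L)$, and that $\partial\Omega\cap B_6\subset V$. By analyticity $u\not\equiv0$ in $B_1$, so $u\in\mathcal A(n,L,\Lambda)$ for some $\Lambda$. Hence $\mathcal C(u)\setminus\sing(\partial\Omega)$ has upper Minkowski dimension at most $n-2$ in a neighborhood of $Q$. For small $r$, finitely many of these neighborhoods cover $B_r(K)$. Since $\dim_{\mathcal H}\le\overline{\dim}_{\mathcal M}$, this proves the first claim. The set in the second claim lies in the closure of the set in the first, and taking closures does not change upper Minkowski dimension.
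\end{proof}

\subsection{Outline of the Proof}
Section \ref{S:doubling} shows that the oscillation of $u$ is doubling, so that limits of rescalings are non-constant. Section \ref{S:flat} locates $Z$ along a sequence whose boundaries become flat. Section \ref{S:covering} counts the curved cubes and proves Theorem \ref{t:volume}, and Section \ref{S:contain} proves Lemma \ref{l:contain}. The appendix is not used in the proof. The letters $C$ and $c$ denote positive constants which may change from one occurrence to the next.

\section{The Frequency Function and Doubling}\label{S:doubling}

The goal of this section is Lemma \ref{l:osc}. The three statements which precede it are standard.

\begin{lem}[Lipschitz Bound]\label{l:lip}
If $u\in\mathcal S(\Omega,B_{2r}(p))$, then $u$ is Lipschitz on $B_r(p)$ with constant $C(n)r^{-1}\sup_{B_{2r}(p)}|u|$.
\end{lem}

\begin{proof}
Take $p=0$, $r=3$ and $|u|\le1$, and put $d(x)=\dist(x,\partial\Omega)$. Let $x\in\Omega\cap B_4$ with $d(x)<1$, and let $Q$ be a nearest boundary point. By convexity, $t(y)=(y-Q)\cdot(x-Q)/d(x)$ is positive on $\Omega$. The function
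\[
|y-Q|^2+n\,t(y)\big(1-t(y)\big)
\]
is harmonic and dominates $|u|$ on the boundary of $\Omega\cap B_1(Q)$. The maximum principle gives $|u(x)|\le n\,d(x)$, a bound which is trivial when $d(x)\ge1$. For $x\in\Omega\cap B_3$, the interior gradient estimate on the ball of radius $\min\{d(x),1\}$ now gives $|\nabla u(x)|\le C(n)$. This suffices, since $u$ is continuous and vanishes off $\Omega$.
\end{proof}

\begin{lem}[Monotonicity]\label{l:mono}
Let $u\in\mathcal S(\Omega,B_R)$ with $u\not\equiv0$ and $0\in\overline\Omega$. Then $H(r)=r^{1-n}\int_{\partial B_r}u^2$ is positive, and $\log H$ is a convex function of $\log r$ for $0<r\le R$.
\end{lem}

\begin{proof}
If $H(r)=0$, then $u=0$ in $B_r$ by subharmonicity, and $u\equiv0$ by analyticity. So $H>0$. Put $D(r)=r^{2-n}\int_{B_r}|\nabla u|^2$. By Lemma \ref{l:lip}, the functions $u$, $H$ and $D$ are locally Lipschitz. If $\psi$ is Lipschitz, compactly supported in $B_R$, and zero off $\Omega$, then
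\begin{equation}\label{e:weak}
\int\nabla u\cdot\nabla\psi=0,
\end{equation}
as one sees by testing with $(\psi-\epsilon)^+-(-\psi-\epsilon)^+$ and letting $\epsilon\to0$.

Let $\chi=\chi(|x|)\ge0$ be smooth and compactly supported in $B_R$. Taking $\psi=\chi u$ and letting $\chi$ approach the indicator function of $B_r$, we get, for almost every $r$,
\[
D(r)=r^{2-n}\int_{\partial B_r}u\,\partial_ru=\tfrac12rH'(r).
\]
Next, let $u_t(x)=u(x+t\chi x)$ for small $t\ge0$. Since $\Omega$ is convex and $0\in\overline\Omega$, the function $u_t$ vanishes off $\Omega$. By \eqref{e:weak} with $\psi=u_t-u$, we have $\int(|\nabla u_t|^2-|\nabla u|^2)\ge0$. Changing variables and differentiating at $t=0^+$ gives
\[
\int(2-n)\chi|\nabla u|^2+|x|\chi'\big(2(\partial_ru)^2-|\nabla u|^2\big)\ge0 .
\]
The same limit in $\chi$ yields $D'(r)\ge2r^{2-n}\int_{\partial B_r}(\partial_ru)^2$ for almost every $r$. By the Cauchy--Schwarz inequality, $HD'\ge DH'$. Thus the frequency $D/H=rH'/(2H)$ is non-decreasing, which is the claim.
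\end{proof}

\begin{cor}[Doubling]\label{c:doubling}
In the setting of Lemma \ref{l:mono}, let $m(r)=\sup_{B_r}|u|$, and suppose that $m(R)\le A\,m(\theta R)$ for some $\theta\in(0,1)$. Then, with $C=C(n,A,\theta)$,
\[
m(r)^2\le CH(r)\quad\text{and}\quad m(r)\le Cm(r/2)\qquad\text{for }0<r\le R.
\]
\end{cor}

\begin{proof}
Let $\tau=\sqrt\theta$. Clearly $H\le Cm^2$. By subharmonicity, $H$ is non-decreasing and $m(\tau r)^2\le CH(r)$. The hypothesis therefore gives $m(R)^2\le CH(\tau R)$. This proves the first claim for $r\ge\tau R$. It also shows that $H(R)\le CH(\tau R)$, so Lemma \ref{l:mono} gives $H(r)\le CH(\tau r)$ for all $r\le R$. For $r<\tau R$ we then have $m(r)^2\le CH(r/\tau)\le CH(r)$. Finally, $m(r)^2\le CH(r)\le CH(r/2)\le Cm(r/2)^2$.
\end{proof}

\begin{lem}[Doubling of the Oscillation]\label{l:osc}
Let $u\in\mathcal A(n,L,\Lambda)$ and $x\in\overline\Omega\cap B_1$, and put $\omega(r)=\sup_{B_r(x)}|u-u(x)|$. Then $\omega(2r)\le C(n,\Lambda)\,\omega(r)$ for $0<r\le2$.
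\end{lem}

\begin{proof}
Let $m(r)=\sup_{B_r(x)}|u|$ and $d=\dist(x,\partial\Omega)<1$. Since $B_1\subset B_2(x)$ and $B_4(x)\subset B_5$, Corollary \ref{c:doubling} applies at $x$ with $R=4$, $\theta=1/2$ and $A=\Lambda$. If $r\ge d$, then $u$ has a zero in $\overline{B_r(x)}$, so $\omega(r)/2\le m(r)\le2\omega(r)$. This proves the claim for $r\ge d$.

Now suppose that $d>0$. By Lemma \ref{l:lip}, the Lipschitz constant of $u$ on $B_d(x)$ is at most $Cm(2d)/d\le C\omega(d)/d$. Hence
\[
\omega(d)\le\omega(\theta d)+C(1-\theta)\omega(d)\qquad\text{for }0<\theta<1,
\]
and so $\omega(d)\le2\omega(\theta d)$ for some $\theta=\theta(n,\Lambda)<1$. Corollary \ref{c:doubling}, applied to $u-u(x)\in\mathcal S(\RR^n,B_d(x))$, proves the claim for $r\le d/2$. For $d/2<r<d$, the two cases together give $\omega(2r)\le\omega(2d)\le C\omega(d/2)\le C\omega(r)$.
\end{proof}

\section{Flat Limits}\label{S:flat}

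In this section we show that, when the boundaries flatten, $Z$ can accumulate only at critical points of the limit. The gradients need not converge uniformly up to the boundary. We therefore control only the sign of one derivative, by means of the following lemma.

\begin{lem}[Positivity]\label{l:positive}
For every $M\ge1$ there is a $\delta=\delta(n,L,M)\in(0,1/4]$ with the following property. Let $\Omega\in\mathcal D(L)$ have height function $h$. Let $w$ be continuous in $B_r(p)$, harmonic in $\Omega\cap B_r(p)$, and non-negative on $B_r(p)\setminus\Omega$. If
\begin{equation}\label{e:pos}
w\ge-M\ \text{ on }B_r(p),\qquad w\ge1\ \text{ on }B_r(p)\cap\{h\ge\delta r\},
\end{equation}
then $w(p)\ge0$.
\end{lem}

\begin{proof}
The function $\max\{-w,0\}$ is subharmonic and at most $M$. It vanishes outside the layer $B_r(p)\cap\{0<h<\delta r\}$, whose volume is at most $C(n)\delta r^n$. By the mean value inequality, $w\ge-\epsilon$ on $B_{3r/4}(p)$, where $\epsilon=C(n)M\delta$.

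Let $x\in B_{r/2}(p)$ with $h(x)\ge\delta r/2$, and let $y=x+\frac12\delta re_n$, so that $w(y)\ge1$. The neighborhood of radius $\delta r/(2+2L)$ of the segment $[x,y]$ lies in $\Omega\cap B_{3r/4}(p)$. Harnack's inequality for $w+\epsilon$ gives $w(x)+\epsilon\ge2a$, where $a=a(n,L)>0$ does not depend on $\delta$.

Choose $\delta$ so that $\epsilon\le a$. Then $w/a$ satisfies \eqref{e:pos} with $r/2$ in place of $r$. By induction, $w(p)\ge a^k$ whenever $h(p)\ge2^{-k}\delta r$. This settles the case $p\in\Omega$, and otherwise there is nothing to prove.
\end{proof}

\begin{lem}[Flat Limits]\label{l:limit}
Let $v_j\in\mathcal S(\Omega_j,B)$ with $|v_j|\le1$, where $\Omega_j\in\mathcal D(L)$ has height function $h_j$. Suppose that $v_j\to v$ and $h_j\to h$ locally uniformly in $B$, where $v$ is non-constant and $h$ is affine. Then there is a relatively closed set $F\subset B$ with $\dim_{\mathcal H}F\le n-2$ such that each compact subset of $B\setminus F$ misses $Z(v_j)$ for all large $j$.
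\end{lem}

\begin{proof}
The limit $v$ is continuous, harmonic in $G=B\cap\{h>0\}$, and zero on $B\setminus G$. By Schwarz reflection, $v|_G$ extends to a non-constant harmonic function $\tilde v$ on a connected open set containing $B\cap\{h\ge0\}$. Let
\[
F=\{z\in B: h(z)\ge0,\ \nabla\tilde v(z)=0\}.
\]
The dimension bound is classical (compare \cite{CF}). If $z\in F$, analyticity provides a derivative $g=\partial^\alpha\tilde v$, $|\alpha|\ge0$, with $\nabla g(z)=0$ and $\nabla^2g(z)\ne0$. This Hessian is symmetric and trace-free, so two of its rows are independent. Thus $F$ is covered by the countably many $(n-2)$-dimensional manifolds
\[
\{\partial_ig=\partial_kg=0,\ \nabla\partial_ig\wedge\nabla\partial_kg\ne0\},\qquad g=\partial^\alpha\tilde v .
\]

It remains to show that each $z\in B\setminus F$ has a neighborhood which misses $Z(v_j)$ for large $j$. This is clear if $h(z)<0$. If $h(z)>0$, it follows from the interior convergence of the gradients.

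Suppose that $h(z)=0$. Then $\nabla\tilde v(z)$ is a non-zero multiple of $\nabla h$, and $\partial_nh=1$. Multiplying $v$ and all the $v_j$ by one constant, we may assume that $\partial_n\tilde v(z)=3$. Fix $r$ so small that $B_{8r}(z)\subset B$ and that $\partial_n\tilde v\ge2$ and $v\ge2h^+$ on $B_{4r}(z)$. By Lemma \ref{l:lip}, the $v_j$ have a common Lipschitz constant $M\ge1$ on $B_{4r}(z)$. Let $\delta=\delta(n,L,M)$. For large $j$, uniform convergence and the interior convergence of the gradients give
\begin{align*}
v_j&\ge-\delta r&&\text{on }B_{4r}(z),\\
v_j&\ge\delta r\ \text{ and }\ \partial_nv_j\ge1&&\text{on }B_{4r}(z)\cap\{h_j\ge\delta r\}.
\end{align*}

We now use Lemma \ref{l:positive} twice, on balls of radius $r$. Applied to $v_j/(\delta r)$, it shows that $v_j\ge0$ on $B_{3r}(z)$. Consequently, for $0<t<r$, the difference quotient
\[
w_t(x)=\frac{v_j(x+te_n)-v_j(x)}{t},\qquad x\in B_{2r}(z),
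\]
is non-negative off $\Omega_j$. It is also harmonic in $\Omega_j\cap B_{2r}(z)$, at least $-M$ everywhere, and at least $1$ where $h_j\ge\delta r$. So $w_t\ge0$ on $B_r(z)$. Letting $t\to0$, we find that $\partial_nv_j\ge0$ on the connected set $\Omega_j\cap B_r(z)$. The inequality is strict at $z+\frac r2e_n$ for large $j$, and hence everywhere by the strong maximum principle. Thus $v_j$ has neither a sign change nor an interior critical point in $B_r(z)$.
\end{proof}

\section{The Covering}\label{S:covering}

Fix $s>n-2$ and $u\in\mathcal A(n,L,\Lambda)$, with domain $\Omega=\{x_n>\varphi(x')\}$, and let $E=Z(u)\cap B_1$. Since $\varphi$ is convex, $\mu=\Delta\varphi$ is a non-negative measure on $\RR^{n-1}$. Integrating by parts against a cutoff function shows that $\mu(B'_4)\le C(n)L$.

\subsection{Curved Cubes and Flat Cubes}
Let $\mathcal I$ be the family of closed dyadic cubes $I=a+\ell[0,1]^n$ which meet $E$ and have side $\ell=\ell(I)\le1/n$. Put $B_I=B_{2n\ell}(a)$, and note that $B_I\subset B_{3n\ell}(x)\subset B_4$ for $x\in I\cap E$. We measure the curvature of the boundary near $I$ by the scale-invariant quantity
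\[
\beta(I)=\begin{cases}\ell^{2-n}\mu\big(B'_{2n\ell}(a')\big)&\text{if $B_I$ meets $\partial\Omega$},\\ 0&\text{if $B_I\subset\Omega$}.\end{cases}
\]

\begin{lem}[Curved Cubes]\label{l:curved}
We have $\sum_{I\in\mathcal I}\beta(I)\,\ell(I)^s\le C(n,L,s)$.
\end{lem}

\begin{proof}
Fix a side length $\ell$. If $B_I$ meets $\partial\Omega$ and $y'\in B'_{2n\ell}(a')$, then $a$ is within $C(n,L)\ell$ of $(y',\varphi(y'))$. So the balls $B'_{2n\ell}(a')$ of these cubes have bounded overlap, and
\[
\sum_{\ell(I)=\ell}\beta(I)\,\ell^s\le C\ell^{s+2-n}\mu(B'_4)\le C\ell^{s+2-n}.
\]
Since $s>n-2$, the sum over dyadic $\ell\le1/n$ converges.
\end{proof}

\begin{lem}[Flat Cubes]\label{l:flat}
There is an $\eta=\eta(n,L,\Lambda,s)\in(0,1/2]$ with the following property. If $I\in\mathcal I$ and $\beta(I)\le\eta$, then $E\cap I$ is covered by dyadic cubes $J\subset I$ such that
\[
\ell(J)\ge\eta\,\ell(I)\qquad\text{and}\qquad\sum_J\ell(J)^s\le\tfrac12\ell(I)^s .
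\]
\end{lem}

\begin{proof}
Suppose that for each $j\ge2$ the claim fails with $\eta=1/j$, for some $u_j\in\mathcal A(n,L,\Lambda)$ and some cube $I_j=a_j+\ell_j[0,1]^n$. Pick $x_j\in I_j\cap Z(u_j)\cap B_1$. After passing to a subsequence, either every $B_{I_j}$ meets the boundary of the domain of $u_j$, or none does. Let $c_j=0$ in the first case and $c_j=u_j(x_j)$ in the second, and define
\[
v_j(y)=\frac{u_j(a_j+\ell_jy)-c_j}{\sup_{B_{I_j}}|u_j-c_j|},\qquad y\in B=B_{2n}.
\]
Each $v_j$ has a zero in $B$ and $\sup_B|v_j|=1$, so its oscillation on $B$ is at least $1$. By Lemma \ref{l:osc}, used at $x_j$ between the radii $\ell_j$ and $3n\ell_j$, its oscillation on the smaller ball $B_{n+1}$ is at least $c(n,\Lambda)$. By Lemma \ref{l:lip}, a subsequence therefore converges locally uniformly in $B$ to a non-constant function.

In the first case, the rescaled boundaries meet $B$ and are graphs of convex $L$-Lipschitz functions $\varphi_j$, and the measure $\Delta\varphi_j$ has mass $\beta(I_j)\le1/j$ in $B'_{2n}$. A subsequence of the $\varphi_j$ converges locally uniformly. The limit is both convex and harmonic in $B'_{2n}$, so it is affine there. In the second case the $v_j$ are harmonic in $B$, and we may take $\{y_n>-3n\}$ as their common domain. In both cases Lemma \ref{l:limit} applies and provides a set $F$.

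The set $F\cap[0,1]^n$ is compact and $\mathcal H^s$-null. Cover it by finitely many open balls whose radii have $\sum r_i^s$ small. Then cover the part of each ball inside $[0,1]^n$ by $C(n)$ dyadic subcubes of comparable size. We obtain finitely many cubes $J$, independent of $j$, with $\sum\ell(J)^s\le1/2$. By Lemma \ref{l:limit}, they cover $Z(v_j)\cap[0,1]^n$ for large $j$. They also satisfy $\ell(J)\ge1/j$ for large $j$, which contradicts the choice of $I_j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:volume}}

\begin{proof}
Let $\ell_0$ be the largest dyadic length not exceeding $1/n$. We may assume that $\rho<\ell_0$. Start from the cover of $E$ by the cubes of $\mathcal I$ with side $\ell_0$. As long as the cover contains a cube of side greater than $\rho$, choose a largest one, $I$, and replace it as follows.
\begin{enumerate}
\item If $\beta(I)\le\eta$, replace $I$ by the cubes of Lemma \ref{l:flat}.
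\item If $\beta(I)>\eta$, replace $I$ by its $2^n$ dyadic children.
\end{enumerate}
Discard repeated cubes and cubes which miss $E$. The new cubes are strictly smaller than $I$, so no cube is replaced twice. The process therefore ends, with a cover $\mathcal J$ of $E$ by cubes whose sides lie in $(\eta\rho,\rho]$.

A step of the first kind does not increase the sum of $\ell^s$ over the cover. A step of the second kind increases it by at most $2^n\ell(I)^s\le2^n\eta^{-1}\beta(I)\ell(I)^s$. By Lemma \ref{l:curved},
\[
(\eta\rho)^s\,\#\mathcal J\le\sum_{J\in\mathcal J}\ell(J)^s\le C(n)+2^n\eta^{-1}\sum_{I\in\mathcal I}\beta(I)\ell(I)^s\le C(n,L,\Lambda,s).
\]
Hence $\Vol(B_\rho(E))\le(3\rho)^n\,\#\mathcal J\le C\rho^{n-s}$.
\end{proof}

\section{Containment in $Z$}\label{S:contain}

We use one more classical fact \cite[Chapter 7]{ABR}: a non-negative harmonic function in a half-space which vanishes continuously on the whole bounding hyperplane is a multiple of the distance to that hyperplane.

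\begin{proof}[Proof of Lemma \ref{l:contain}]
The sets $\mathcal C(u)$ and $Z(u)$ agree inside $\Omega$. Let $Q\in\partial\Omega\cap B_1$ belong to neither $Z(u)$ nor $\sing(\partial\Omega)$. We must show that $Q$ is regular, and we may assume that $u\ge0$ near $Q$. As $r$ decreases to $0$, the domains $(\Omega-Q)/r$ increase to a half-space $\{y\cdot\nu>0\}$. By Corollary \ref{c:doubling} and Lemma \ref{l:lip}, on each fixed ball the functions $T_{Q,r}u$ are uniformly bounded and uniformly Lipschitz for small $r$. Every subsequential limit is non-negative, harmonic in the half-space, zero outside it, and of norm one in $L^2(\partial B_1)$. It therefore equals $c\,(y\cdot\nu)^+$, with $c>0$ fixed by the normalization. So the whole family converges, and $Q$ is regular.
\end{proof}

\appendix

\section{The Pointwise Gradient on the Boundary}\label{S:appendix}

Hopf's lemma can fail at a $C^1$ point of a convex boundary \cite{AN}, so the gradient may tend to zero at a regular point. Kenig and Zhao \cite{KZ2} constructed convex domains in which the gradient of a non-negative solution vanishes on a set of infinite $\mathcal H^{n-2}$ measure. The following example, in the same spirit, shows that the Minkowski bound requires the generalized critical set.

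\begin{example}
Let $\lambda$ be a convex combination, with positive weights, of the translates of the probability measure $dt/(t\log^2t)$ on $(0,1/e)$ by all rationals $q\in[0,1/2]$. Then $\lambda$ is an atomless probability measure on $[0,1]$, and $\int\log|q-t|\,d\lambda(t)=-\infty$ for each such $q$. Define $f$ on the upper half-plane by the Schwarz--Christoffel formula
\[
f'(z)=\exp\Big(-\frac12\int\log(z-t)\,d\lambda(t)\Big).
\]
We have $-\pi/2\le\arg f'\le0$ and, using Jensen's inequality,
\[
(1+|z|)^{-1/2}\le|f'(z)|\le\int|z-t|^{-1/2}\,d\lambda(t).
\]
So $f$ extends to a continuous, injective and proper map of the closed half-plane, locally absolutely continuous on $\RR$. The tangent angle of the boundary curve at $f(x)$ is $-\frac\pi2\lambda((x,\infty))$, which is continuous and non-decreasing. Hence the image $\Omega$ of the open half-plane is convex and $C^1$.

The function $u=\operatorname{Im}f^{-1}$ is positive and harmonic in $\Omega$, and vanishes on $\partial\Omega$. Since $z\mapsto\int\log|z-t|\,d\lambda(t)$ is upper semicontinuous, $|\nabla u(f(z))|=1/|f'(z)|$ tends to $0$ as $z\to q$. The points $f(q)$ are dense in an arc, so they form a set of Minkowski dimension $1$. Taking the product with $\RR^{n-2}$ gives dimension $n-1$ in $\RR^n$, although $\sing(\partial\Omega)$ is empty.
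\end{example}

The Hausdorff bound, on the other hand, holds for the pointwise gradient too, and with the corners included.

\begin{prop}
Let $\Omega$, $u$ and $V$ be as in Theorem \ref{t:main}. For all $Q\in V$ outside a set of Hausdorff dimension at most $n-2$, the inner unit normal $\nu$ at $Q$ exists and
\[
\liminf_{t\to0^+}\frac{|u(Q+t\nu)|}{t}>0 .
\]
\end{prop}

\begin{proof}
We use Hopf's lemma for $C^{1,\alpha}$ domains (see \cite{Wid,AN}): a positive harmonic function in such a domain which vanishes continuously at a boundary point grows at least linearly along the inner normal there.

We may assume that $u\in\mathcal A(n,L,\Lambda)$ and $Q\in B_1$. Fix $\alpha\in(0,1)$, and let $s=n-2+\alpha$ and $\mu=\Delta\varphi$. By Theorem \ref{t:volume} and the Vitali covering lemma, all $Q$ outside an $\mathcal H^s$-null set satisfy $Q\notin Z(u)$ and $\mu(B'_r(Q'))=O(r^s)$ as $r\to0$. For such a $Q$, subtract from $\varphi$ a supporting affine function at $Q'$, and call the result $\psi$. The mean of $\psi$ over $\partial B'_r(Q')$ is
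\[
c(n)\int_0^r t^{2-n}\mu(B'_t(Q'))\,dt=O(r^{1+\alpha}).
\]
Since $\psi$ is non-negative and subharmonic, $\psi(x')=O(|x'-Q'|^{1+\alpha})$. So the normal at $Q$ exists, and $\Omega$ contains a $C^{1,\alpha}$ domain with $Q$ on its boundary. As $Q\notin Z(u)$, the strong maximum principle shows that $u$ has a strict sign in $\Omega$ near $Q$, and Hopf's lemma applies. The exceptional set is thus $\mathcal H^{n-2+\alpha}$-null for every $\alpha\in(0,1)$.
\end{proof}

\end{document}
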